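\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proba}{\mathbf{P}}
\DeclareMathOperator{\expect}{\mathbf{E}}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Local probabilities under mod-Gaussian convergence]
{A short proof of the quantitative local limit theorem for
  mod-Gaussian convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Kowalski and
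  Nikeghbali which compares the local probabilities of a mod-Gaussian
  sequence of random vectors with those of a Gaussian vector. We add a
  small noise, compare densities by Fourier inversion, and remove the
  noise with the help of an independent copy of it. The resulting
  error term is smaller than the original one. We also recover, in
  stronger form, the applications to random unitary matrices and to
  finite Euler products.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's central limit theorem describes $\log\zeta(1/2+it)$, for
$0\leq t\leq T$, at the scale $\sqrt{\log\log T}$. Ramachandra's
question, whether the values $\zeta(1/2+it)$ are dense in $\Cc$
(see~\cite[11.13]{titchmarsh}), concerns sets of bounded size, which
are invisible at that scale. With this motivation, Kowalski and
Nikeghbali~\cite[Th.~4]{kn} proved a local limit theorem, with an
explicit error term, for random vectors which converge in the
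mod-Gaussian sense of~\cite{jkn} with enough uniformity. This is the
main theorem of their paper, and the source of its applications to
random matrices and $L$-functions.
\par
Their proof uses a family of smooth cutoffs with controlled
derivatives, divides the frequencies into three ranges, and ends by
balancing three parameters. Delbaen, Kowalski and
Nikeghbali~\cite{dkn} later found a much shorter argument, under
weaker assumptions. It rests on a theorem of one-sided approximation
by functions with compactly supported Fourier transform, and it gives
a limit without an error term. Dal Borgo, M\'eliot and
Nikeghbali~\cite{dmn} obtained such limits for shrinking subsets of
the real line. M\'eliot and Nikeghbali~\cite{mn} give rates of
convergence in any dimension, but for the supremum over all convex
sets, and in general these rates are too weak to detect a fixed box.
\par
In this paper we prove the full quantitative theorem
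(Theorem~\ref{th-main} in Section~\ref{sec-proba}) using nothing
beyond Fourier inversion. The proof has one auxiliary parameter and
one Gaussian integral. It constructs no majorant or minorant, and it
gives the upper and lower bounds together. What makes this possible is
the use of two independent copies of a smoothing variable in
Lemma~\ref{lm-smoothing}. Remarks~\ref{rm-smoothing}
and~\ref{rm-zone} explain which ingredients are borrowed.
\par
In Section~\ref{sec-examples}, the same lemma leads to the following
forms of~\cite[Th.~1, Th.~2]{kn}, without any use of Barnes or
hypergeometric functions.

\begin{theorem}\label{th-rmt}
  Let $T_N$ be Haar-distributed in $U(N)$. For $z_0\in\Cc^{\times}$
  and $0<\eps\leq |z_0|$, we have
$$
\proba(|\det(1-T_N)-z_0|<\eps)\gg
\Bigl(\frac{\eps}{|z_0|}\Bigr)^2\frac{1}{\sqrt{\log N}}
$$
as soon as $\log N\geq \max\{(\log|z_0|)^2,\,C_0|z_0|/\eps\}$. Both
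$C_0$ and the implied constant are absolute.
\end{theorem}

\begin{theorem}\label{th-euler}
  Put $P_N(t)=\prod_{p\leq N}(1-p^{-1/2-it})^{-1}$. For
  $z_0\in\Cc^{\times}$ and $0<\eps\leq |z_0|$, we have
$$
\liminf_{T\to+\infty}\frac{1}{T}
\operatorname{meas}\{t\in[0,T]\,\mid\,|P_N(t)-z_0|<\eps\}
\gg \Bigl(\frac{\eps}{|z_0|}\Bigr)^2\frac{1}{\sqrt{\log\log N}}
$$
as soon as $\log\log N\geq \max\{(\log|z_0|)^2,\,C_0|z_0|/\eps\}$.
Both $C_0$ and the implied constant are absolute.
\end{theorem}

In~\cite{kn}, the denominators appear without the square roots, and
the conditions on $N$ involve the ninth power of $|z_0|/\eps$. The
results of~\cite{kn} over finite fields combine the local theorem with
equidistribution theorems of Deligne and Katz, and we do not revisit
them.
\par
\medskip
\textbf{Notation.} The statements $f\ll g$, $g\gg f$ and $f=O(g)$ all
mean that $|f|\leq cg$ for a constant $c>0$, whose dependence is
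specified in each result. The Euclidean and maximum norms on $\Rr^m$
are $\|\cdot\|$ and $\|\cdot\|_{\infty}$, and $\Cc$ is identified with
$\Rr^2$. The \emph{box} with center $x_0$ and width $\eps$ is
$\{x\in\Rr^m\,\mid\,\|x-x_0\|_{\infty}<\eps\}$. We write
$\varphi_X(t)=\expect(e^{it\cdot X})$ for the characteristic function
of a random vector $X$.

\section{Smoothing and local probabilities}
\label{sec-proba}

We begin with the setting of~\cite[\S 2]{kn}. Let $(X_N)$ be random
vectors in $\Rr^m$, let $(Q_N)$ be non-negative quadratic forms on
$\Rr^m$, and let $G_N$ be a Gaussian vector with
$\varphi_{G_N}=e^{-Q_N/2}$. One says that $(X_N)$ converges in the
mod-Gaussian sense, with covariance $(Q_N)$ and limiting function
$\Phi$, if $e^{Q_N/2}\varphi_{X_N}\to\Phi$ locally uniformly. In that
case $\Phi(0)=1$.
\par
Denote by $\delta_N$ and $\Delta_N$ the smallest and largest
eigenvalues of $Q_N$, and by $\sigma_N$ the product of all $m$
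eigenvalues. For $\mu>0$, the convergence is \emph{$\mu$-balanced} if
$\Delta_N\leq\delta_N^{\mu}$ and $\Delta_N\to+\infty$. This forces
$\delta_N\to+\infty$. If also $\sigma_N\geq 1$, then $\Delta_N\geq 1$,
and so
\begin{equation}\label{eq-sizes}
1\leq\delta_N\leq\sigma_N\leq\delta_N^{m\mu}.
\end{equation}

\begin{theorem}\label{th-main}
  Suppose that $(X_N)$ converges in the mod-Gaussian sense, that the
  convergence is $\mu$-balanced, and that $\sigma_N\geq 1$ for all
  $N$. Suppose further that, for some $a$, $\alpha$, $C>0$, $A\geq 1$
  and $\beta\geq 0$:
\par
\emph{(1)} For $N\geq 1$ and $\|t\|\leq\sigma_N^a$, we have
$\varphi_{X_N}(t)=\Phi(t)e^{-Q_N(t)/2}
\bigl(1+O(\exp(-\alpha\sigma_N^C))\bigr)$.
\par
\emph{(2)} $\Phi$ is continuously differentiable for $\|t\|<2$.
\par
\emph{(3)} $\Phi(t)\ll\exp(\beta\|t\|^A)$ on $\Rr^m$.
\par
Then, for all $N\geq 1$, all boxes $U$ of width $0<\eps\leq 1$, and
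all
\begin{equation}\label{eq-d}
D\geq\max\{a^{-1},\,2m\mu,\,(A-2)m\mu\},
\end{equation}
we have
\begin{equation}\label{eq-main}
\proba(X_N\in U)=\proba(G_N\in U)
+O\Bigl(\frac{1}{\sigma_N^{1/2+1/D}}\Bigr).
\end{equation}
The implied constant depends only on $m$, $\alpha$, $C$, the implied
constant in \emph{(1)}, and $\Phi$ (with the constants attached to it
in \emph{(3)}).
\par
Consequently, every non-empty open set $V\subset\Rr^m$ satisfies
$\proba(X_N\in V)\gg\sigma_N^{-1/2}$ for $N$ large enough, with an
implied constant depending on $V$.
\end{theorem}

The hypotheses are exactly those of~\cite[Th.~4]{kn}. The conclusion
there has a second error term $O(\eps^{-m}\sigma_N^{-1})$ and requires
$$
D>2\bigl(m+1+\max\{a^{-1},\,A/C,\,3m(m+1)\mu A\}\bigr),
$$
which implies~(\ref{eq-d}). Thus Theorem~\ref{th-main} contains that
result. We deduce it from the following inequality.

\begin{lemma}\label{lm-smoothing}
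  Let $X$ and $G$ be random vectors in $\Rr^m$, where $G$ has a
  density bounded by $M$. For $h>0$, put
$$
I=\int_{\|t\|\leq 1/h}|\varphi_X(t)-\varphi_G(t)|\,dt.
$$
Then every box $U$ of width $\eps>0$ satisfies
$$
\proba(X\in U)-\proba(G\in U)\ll (\eps+h)^mI+h(\eps+h)^{m-1}M,
$$
with an implied constant depending only on $m$.
\end{lemma}

\begin{proof}
  Fix a random vector $Z$ such that $\varphi_Z$ vanishes outside the
  unit ball, $\expect(\|Z\|_{\infty}^m)$ is finite and
  $\proba(\|Z\|_{\infty}\leq 1)>0$. For instance, take independent
  coordinates with density proportional to $(\sin(bx)/x)^{4m}$, where
  $b=1/(4m^2)$. The Fourier transform of this function is a multiple
  of the $4m$-fold convolution of $\mathbf{1}_{[-b,b]}$, so it is
  supported in $[-1/m,1/m]$. Let $Z'$ be a copy of $Z$, with $Z$, $Z'$
  and $(X,G)$ independent.
\par
By Fourier inversion, $X+hZ$ and $G+hZ$ have densities which differ by
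at most $I$. The second density is at most $M$, so both are at most
$M+I$, and
\begin{equation}\label{eq-add}
|\proba(X+hZ\in U)-\proba(G+hZ\in U)|\leq(2\eps)^mI.
\end{equation}
\par
To remove the noise, let $Y$ be either $X$ or $G$, and measure
distances with $\|\cdot\|_{\infty}$. If exactly one of $Y$ and $Y+hZ'$
lies in $U$, then $Y$ is within $h\|Z'\|_{\infty}$ of the boundary
$\partial U$. If the independent event $\|Z\|_{\infty}\leq 1$ also
occurs, then $Y+hZ$ is within $r=h(1+\|Z'\|_{\infty})$ of
$\partial U$. Hence
$$
\proba(\|Z\|_{\infty}\leq 1)\,
\bigl|\proba(Y\in U)-\proba(Y+hZ'\in U)\bigr|
\leq\proba\bigl(\operatorname{dist}(Y+hZ,\partial U)\leq r\bigr).
$$
The points within $r$ of $\partial U$ have volume
$O(r(\eps+r)^{m-1})$, while $Y+hZ$ is independent of $r$ and has
density at most $M+I$. The right-hand side is therefore
$$
\ll(M+I)\expect\bigl(r(\eps+r)^{m-1}\bigr)\ll(M+I)\,h(\eps+h)^{m-1}.
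$$
Since $Y+hZ'$ has the same law as $Y+hZ$, we conclude by adding these
bounds, for $Y=X$ and $Y=G$, to~(\ref{eq-add}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
  We omit the index $N$. We may replace $A$ by $\max(A,4)$ and $\beta$
  by $\max(\beta,1)$, since this preserves (3) and
  leaves~(\ref{eq-d}) unchanged. Put
$$
h=4\beta\sigma^{-1/D}\ll 1.
$$
By~(\ref{eq-sizes}) and~(\ref{eq-d}), the number $\sigma^{1/D}$ is at
most each of $\sigma^a$, $\delta^{1/2}$ and $\delta^{1/(A-2)}$. So, for
$\|t\|\leq 1/h$, condition (1) applies and
\begin{equation}\label{eq-absorb}
\beta\|t\|^A\leq\tfrac14\delta\|t\|^2\leq\tfrac14Q(t).
\end{equation}
We have $\Phi(t)-1\ll\|t\|\exp(\beta\|t\|^A)$, by (2) if $\|t\|\leq 1$
and by (3) otherwise. Also
$\exp(-\alpha\sigma^C)\ll\sigma^{-1/2}\leq\delta^{-1/2}$. Thus, for
$\|t\|\leq 1/h$,
$$
\varphi_X(t)-e^{-Q(t)/2}
\ll(\|t\|+\delta^{-1/2})\,e^{\beta\|t\|^A-Q(t)/2}
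\leq\delta^{-1/2}\bigl(\sqrt{Q(t)}+1\bigr)e^{-Q(t)/4}.
$$
We integrate the last function over $\Rr^m$, in coordinates where $Q$
is the sum of squares. The Jacobian is $\sigma^{-1/2}$, so
$I\ll\delta^{-1/2}\sigma^{-1/2}\leq h\sigma^{-1/2}$. The density of
$G$ is at most $M=\sigma^{-1/2}$, and Lemma~\ref{lm-smoothing} gives
the error term $O(h\sigma^{-1/2})$. This is~(\ref{eq-main}).
\par
Finally, $V$ contains a box $U$ of some width $\eps\leq 1$. The
density of $G$ at $x$ is at least
$(2\pi)^{-m/2}\sigma^{-1/2}e^{-\|x\|^2/(2\delta)}$, so
$\proba(G\in U)\gg\eps^m\sigma^{-1/2}$ once
$\delta\geq\sup_{x\in U}\|x\|^2$. This dominates the error term as
soon as $\eps^m\sigma^{1/D}$ is large enough.
\end{proof}

\begin{remark}\label{rm-smoothing}
  Smoothing by a variable with compactly supported characteristic
  function is classical: see Esseen~\cite{esseen} and, for local limit
  theorems, Stone~\cite{stone}. So is the principle that a
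  concentration function controls the cost of smoothing
  (Fainleib~\cite{fainleib}). The closest statements to
  Lemma~\ref{lm-smoothing} that we know are the relative Esseen
  inequalities of Kwan, Sah, Sauermann and Sawhney~\cite[\S 6]{ksss},
  which compare probabilities of intervals in $\Rr$ up to constant
  factors.
\par
The usual way to undo the smoothing is to take the largest discrepancy
over a family of sets, bound it in terms of itself and rearrange (see,
e.g.,~\cite[Lemma~11.4]{br} or~\cite[\S 3]{vershynin}). The second copy
of $Z$ replaces that step: the bound for the density of $X+hZ$ already
shows that $X$ is rarely close to $\partial U$.
\end{remark}

\begin{remark}\label{rm-zone}
  The idea of absorbing the growth of $\Phi$ into half of the Gaussian
  exponent, as in~(\ref{eq-absorb}), comes from the standard proof of
  the Berry--Esseen theorem. For mod-Gaussian convergence in dimension
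  one, it is the basis of the ``zones of control'' of F\'eray,
  M\'eliot and Nikeghbali~\cite{fmn}, which are also used
  in~\cite{dmn}.
\end{remark}

\begin{remark}
  If $\mu=1$, $A\leq 4$ and $a\geq 1/(2m)$, we can take $D=2m$. For
  the parameters of~\cite[Ex.~1]{kn}, this is $D=4$ instead of $D>78$.
  No smaller value works in general. Indeed, take $Q_N(t)=N\|t\|^2$
  and $X_N=G_N+e_1$, where $e_1=(1,0,\ldots,0)$. On the box of width
  $1$ centered at $\sqrt{N}e_1$, the ratio of the densities of $X_N$
  and $G_N$ is $1+N^{-1/2}+O(N^{-1})$, so the two probabilities differ
  by $\gg\sigma_N^{-1/2-1/(2m)}$ for large $N$.
\end{remark}

\section{Random unitary matrices and Euler products}
\label{sec-examples}

In both applications, the characteristic function is a product of
simple factors, and Lyapunov's method of comparing each factor with a
Gaussian one applies. For unitary matrices, this point of view is due
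to Bourgade, Hughes, Nikeghbali and Yor~\cite{bhny}. We treat the two
cases together.

\begin{proposition}\label{pr-product}
  Let $X$ be a complex random variable such that
  $\varphi_X=\prod_jf_j$, a finite or countable product. Suppose that
  there are numbers $c>0$ and $\lambda_j>0$ with
$$
\bigl|f_j(t)-1+\tfrac14\lambda_j^2\|t\|^2\bigr|\leq c\lambda_j^3\|t\|^3
\quad(t\in\Rr^2),\qquad
\sum_j\lambda_j^3\leq c,\qquad
\delta=\frac12\sum_j\lambda_j^2<+\infty.
$$
Then, for $z_0\in\Cc^{\times}$ and $0<\eps\leq|z_0|$, we have
$$
\proba(|e^X-z_0|<\eps)\gg
\Bigl(\frac{\eps}{|z_0|}\Bigr)^2\frac{1}{\sqrt{\delta}}
$$
provided $\delta\geq\max\{\tfrac14(\log|z_0|)^2,\,C_1|z_0|/\eps\}$.
Here $C_1\geq 3$ and the implied constant depend only on~$c$.
\end{proposition}

\begin{proof}
  All constants in this proof depend only on $c$. Put
  $s_j=\lambda_j\|t\|$ and $r_j=e^{s_j^2/4}f_j(t)$. Since
  $0\leq e^{-x}-1+x\leq x^{3/2}$ for $x\geq 0$, and
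  $s_j^2\leq 1+s_j^3$, we have
$$
|r_j-1|\leq(c+1)s_j^3e^{s_j^2/4}\leq e^{c's_j^3}-1
$$
for some $c'>0$. With $K=cc'$, it follows that
$$
\bigl|e^{\delta\|t\|^2/2}\varphi_X(t)-1\bigr|
\leq\prod_j(1+|r_j-1|)-1
\leq e^{K\|t\|^3}-1\leq K\|t\|^3e^{K\|t\|^3}.
$$
Let $G$ be Gaussian with $\varphi_G(t)=e^{-\delta\|t\|^2/2}$, and let
$h=4K/\delta$. For $\|t\|\leq 1/h$ we get
$|\varphi_X(t)-\varphi_G(t)|\leq K\|t\|^3e^{-\delta\|t\|^2/4}$, so that
$I\ll\delta^{-5/2}$. Lemma~\ref{lm-smoothing}, with $M=1/\delta$, gives
\begin{equation}\label{eq-small-box}
\proba(X\in U)=\proba(G\in U)+O(\eta\delta^{-2})
\end{equation}
for every box $U$ of width $\eta$, where $1/\delta\leq\eta\leq 1$.
\par
Take $\eta=\eps/(3|z_0|)$, so that $\eta\delta\geq C_1/3\geq 1$.
Consider the disjoint boxes $U_k$ of width $\eta$ centered at
$$
w_k=\log|z_0|+i\Arg(z_0)+2i\pi k,\qquad k\in\Zz,\quad |k|\leq\sqrt{\delta},
$$
where $|\Arg(z_0)|\leq\pi$. For $w\in U_k$, we have
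$|w-w_k|<\sqrt{2}\,\eta<1$, hence
$|e^w-z_0|\leq 2|z_0||w-w_k|<\eps$. We also have $|w|^2\ll\delta$, hence
$\proba(G\in U_k)\gg\eta^2/\delta$. If $C_1$ is large enough,
then~(\ref{eq-small-box}) gives $\proba(X\in U_k)\gg\eta^2/\delta$, and
it remains to sum over $k$.
\end{proof}

\begin{example}[Proof of Theorem~\ref{th-rmt}]
  Let $X=\sum_{\vartheta}\log(1-\vartheta)$, where $\vartheta$ runs
  over the eigenvalues of $T_N$ and $\log$ is the principal branch.
  Then $e^X=\det(1-T_N)$ almost surely. As in~\cite{kn}, we start from
  the exact formula of Keating and Snaith~\cite[eq.~(71)]{ks}: for
  $t=(t_1,t_2)\in\Rr^2$,
$$
\varphi_X(t)=\prod_{j=1}^N
\frac{\Gamma(j)\Gamma(j+u+v)}{\Gamma(j+u)\Gamma(j+v)},
\qquad u=\frac{it_1+t_2}{2},\quad v=\frac{it_1-t_2}{2}.
$$
By Euler's product for $1/\Gamma$, the $j$-th factor is
$\prod_{k\geq j}\frac{(k+u)(k+v)}{k(k+u+v)}$
(compare~\cite[\S 3.4]{bhnn}). Since $u+v=it_1$ and $uv=-\|t\|^2/4$, we
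obtain
$$
\varphi_X(t)=\prod_{k\geq 1}
\Bigl(1-\frac{\|t\|^2}{4k(k+it_1)}\Bigr)^{\min(k,N)}.
$$
The expression in parentheses differs from $1-\|t\|^2/(4k^2)$ by at most
$\|t\|^3/(4k^3)$. So Proposition~\ref{pr-product} applies, the
$\lambda_j$ being the numbers $1/k$, each repeated $\min(k,N)$ times.
Indeed,
$$
\sum_j\lambda_j^3\leq\sum_{k\geq 1}\frac{1}{k^2}<2,\qquad
\delta=\frac12\sum_{k\geq 1}\frac{\min(k,N)}{k^2}=\frac12\log N+O(1).
$$
If $C_0\geq 4C_1$ is large enough, then
$\frac14\log N\leq\delta\leq\log N$, and Theorem~\ref{th-rmt} follows.
\end{example}

\begin{example}[Proof of Theorem~\ref{th-euler}]
  Let $(\xi_p)$ be independent and uniform on the unit circle, and put
$$
X=\sum_{p\leq N}E_p,\qquad
E_p=-\log(1-p^{-1/2}\xi_p)=\sum_{k\geq 1}\frac{\xi_p^k}{kp^{k/2}}.
$$
The series shows that $\expect(E_p)=\expect(E_p^2)=0$, that
$\lambda_p^2=\expect(|E_p|^2)=p^{-1}+O(p^{-2})$, and that
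$|E_p|\leq 4p^{-1/2}\leq 4\lambda_p$. In particular
$\expect((t\cdot E_p)^2)=\frac12\lambda_p^2\|t\|^2$, and Taylor's
formula gives
$$
\varphi_{E_p}(t)=1-\tfrac14\lambda_p^2\|t\|^2+O(\lambda_p^3\|t\|^3)
$$
for all $t$. The series $\sum_p\lambda_p^3$ converges, and
$\delta=\frac12\log\log N+O(1)$ by Mertens's estimate. As in the
previous example, Proposition~\ref{pr-product} gives the required
lower bound for $\proba(|e^X-z_0|<\eps)$.
\par
The numbers $\log p$ are linearly independent over $\mathbf{Q}$. By the
Kronecker--Weyl theorem, $P_N(t)$, with $t$ uniform in $[0,T]$,
therefore converges in law to $e^X$ as $T\to+\infty$. Since the disc
$|z-z_0|<\eps$ is open, the lower limit in Theorem~\ref{th-euler} is at
least $\proba(|e^X-z_0|<\eps)$, which completes the proof.
\end{example}

\end{document}
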